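# Geometric Quantization of Real Spherical Nilpotent Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** R. Brylinski quantized the strongly minimal nilpotent orbits of non-Hermitian simple groups on holomorphic half-forms, and computed the inner product and the reproducing kernel. We extend this to the real forms of all spherical nilpotent orbits, that is, all orbits of height two or three, provided the boundary of the associated $K$-orbit has codimension at least two. Every half-form bundle is quantized except one, on the model orbit of $SL(2r+1,\mathbb R)$. The inner product is given by an explicit product of Gamma functions, and the Hilbert space consists of holomorphic half-forms. The orbits covered include the real minimal orbits that are not strongly minimal and the model orbit of split $E_8$. For any spherical $K$-orbit with such a boundary, we give a sufficient condition for quantization and prove that the norms are always products of Gamma functions.

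## §1. Introduction.

**I. Fock Models for Nilpotent Orbits.** Let $G_{\mathbb R}$ be a connected Lie group with finite center whose complexified Lie algebra $\mathfrak g=\mathfrak k\oplus\mathfrak p$ is simple. Let $\theta$ be the Cartan involution, and let $K$ be the complexification of the maximal compact subgroup $K_{\mathbb R}$. A non-zero nilpotent orbit $O_{\mathbb R}$, with complexification $O$, is diffeomorphic to a $K$-orbit $Y\subset O\cap\mathfrak p$ ([V]). We assume throughout that

$$\operatorname{codim}(\overline Y-Y,\ \overline Y)\ge 2.\tag{1.1}$$

By a *half-form bundle* we mean a line bundle $\mathbf L$ on $Y$ with $\mathbf L^{2k}\simeq\omega_Y^k$ for some $k\ge1$. The bundles of [B] are those with $k=1$. Vector fields act on $\mathbf L$ by Lie derivative, so $K$ acts once $G_{\mathbb R}$ is replaced by a finite cover. The space $H=\Gamma(Y,\mathbf L)$ is graded by the Euler field. By (1.1) it is finitely generated over $S(\mathfrak p)$, where $v\in\mathfrak p$ acts by the function $f_v=(v,\cdot)$.

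A *quantization* of $\mathbf L$ is a $K_{\mathbb R}$-invariant positive definite inner product on $H$, with orthogonal graded pieces, for which

$$\pi(x)=\mathcal L_x\quad(x\in\mathfrak k),\qquad \pi(v)=i(f_v+T_v),\quad T_v=(f_{\bar v})^*\quad(v\in\mathfrak p)\tag{1.2}$$

is a representation of $\mathfrak g$. By Harish-Chandra's theorem, it integrates to a unitary representation of $G_{\mathbb R}$ on the completion $\mathcal H$. Since the inner product determines the operators, the problem is to find the inner product. Brylinski [B], completing joint work with Kostant, solved it when $O$ is the minimal orbit and $\mathfrak k$ is semisimple.

**II. Earlier Work.** The minimal case was revisited in [A-F] and [A]. Fock models for scalar highest weight representations appear in [H-K-M-O] and [Mö]. For conformal groups of Jordan algebras and Jordan pairs, invariant inner products are known in degenerate principal series and in $L^2$-models ([S], [D-S], [M-S]). Some representations of height three were constructed in [G-W]. The $K$-types attached to the model orbit of split $E_8$ were described in [A-H-V] and [B-G-M].

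Abstract existence is now known in great generality. Leung and Yu [Le-Y], Losev and Yu [Lo-Y], and Yu [Y] construct Harish-Chandra modules by deformation quantization. Davis and Mason-Brown [D-M] prove unitarity by Hodge theory. We use these results, and our existence statements overlap substantially with theirs. In particular, the failure for $SL(n,\mathbb R)$ is studied in [Lo-Y]. These methods do not compute the operators or the inner product, and that computation is our main contribution.

**III. Outline of this Paper.** The *height* of $O$ is the largest $n$ with $(\operatorname{ad}x)^n\neq0$ for $x\in O$. The orbit $O$ is spherical exactly when its height is at most three (see [P]).

Our main result consists of Theorems 4.2, 4.3, 4.5 and 8.1. For all orbits of height at most three satisfying (1.1), they give the quantization, its inner product and its reproducing kernel. Theorems 4.1 and 5.3 apply whenever $Y$ is spherical.

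The geometry is set up in §2 and §3, and the formulas are stated in §4. In §5 we show that the transition coefficients between $K$-types are rational functions with tightly restricted poles. Using the Casimir operator to study such transitions goes back to work on principal series, such as [S] and [B-O-O]. The cocycle argument is modeled on Sato's treatment of $b$-functions [S-S-M]. The formulas are proved in §6 and §7, and §8 and §9 contain the kernel and examples.

For spherical $Y$ of height greater than three, we do not compute the parameters of the Gamma product. Also, we give $T_v$ as an adjoint, and do not rewrite it as a quotient of differential operators as is done in [B].

## §2. Half-Form Bundles on a Spherical Orbit.

Suppose a Borel subgroup $B\supset T$ of $K$ has an open orbit $Y^o$ in $Y$. Let $P$ be the stabilizer of $Y^o$, with unipotent radical $U_P$ and Levi subalgebra $\mathfrak l$. Write $\rho_P$ and $\rho_{\mathfrak l}$ for the corresponding half sums of positive roots.

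Let $\Lambda$ be the lattice of weights of rational $B$-eigenfunctions $f_\lambda$. We normalize these by $f_\lambda(y_0)=1$ at a base point $y_0\in Y^o$. Put $\mathfrak a^*=\Lambda\otimes\mathbb R$. The degree of $f_\lambda$ defines a linear form $\deg$ on $\mathfrak a^*$, and $\Lambda_{\rm ev}$ denotes the sublattice of even degree. Let $\Lambda^+$ be the monoid of highest weights in the coordinate ring $R(\overline Y)$. It generates $\Lambda$ and spans a cone $\mathcal C$.

We use the following standard facts ([T], [Br], [Ps], [Kn1], [Kn2]).

(a) The $f_\lambda$ make $Y^o$ a trivial principal $U_P$-bundle over $\operatorname{Hom}(\Lambda,\mathbb C^*)$. Since $Y$ is quasi-affine, the roots of $\mathfrak l$ are the roots orthogonal to $\Lambda$.

(b) The components $D$ of $Y-Y^o$ are divisors, called colors. Their valuations $v_D(\lambda)=\operatorname{ord}_Df_\lambda$ cut out $\mathcal C$. Each color is moved by a simple root $\gamma$, and has one of three types:

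- type $a$: $\gamma$ is a spherical root, and $v_D(\gamma)=1$;
- type $2a$: $2\gamma$ is a spherical root, and $v_D=\frac12\gamma^\vee$;
- type $b$: neither is a spherical root, and $v_D=\gamma^\vee$.

Spherical roots have degree zero, because multiplication in $R(Y)$ is graded.

(c) There is a volume form $\omega$ on $Y^o$ of weight $-2\rho_P$ with divisor $-\sum\kappa_DD$. Here $\kappa_D>0$, and $\kappa_D=1$ in types $a$ and $2a$.

(d) Let $W_Y$ be generated by the reflections in the spherical roots. Restriction to the span of the covectors $d\log f_\lambda(y_0)$ identifies $R(T^*Y)^K$ with $\mathbb C[\mathfrak a^*]^{W_Y}$. The eigenvalue of an invariant differential operator on $\mathbf L$, on the $K$-type of highest weight $\mu$, is $W_Y$-invariant as a polynomial in $\mu+\rho_P$. For the last assertion, apply [Kn2] to the $\mathbb C^*$-bundle of $\mathbf L$.

**Lemma 2.1.** *The $B$-eigensections of $\mathbf L$ over $Y^o$ are the multiples of sections $s_t$ of weight $t-\rho_P$, where $t$ runs over a coset of $\Lambda$ in $\mathfrak a^*$ and $s_{t+\lambda}=f_\lambda s_t$. They are $P$-eigensections, and $\operatorname{ord}_Ds_t=v_D(t)-\kappa_D/2$. Thus*

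$$H=\bigoplus_{t\in\mathcal P}V_t,\qquad \mathcal P=\{t: v_D(t)\ge\kappa_D/2\ \text{ for all }D\},\tag{2.1}$$

*where $V_t$ is the irreducible $K$-module generated by $s_t$. Every quantization is irreducible.*

**Proof.** The $2k$th power of an eigensection is a multiple of $f_{2kt}\,\omega^k$ for some $t$. This gives everything but the last statement. A reducible unitary module would split into two non-zero sums of $K$-types, each stable under all $f_v$. That is impossible, since $H$ is torsion free of rank one over $R(\overline Y)$. ∎

The Casimir operator of $\mathfrak k$ acts on $V_t$ by $|t|^2-|\rho_P|^2$. Group the factors in Weyl's formula according to the projections of the roots to $\mathfrak a^*$. This gives

$$d(t)=\dim V_t=\text{const}\cdot\prod_\ell d_\ell(\ell(t)),\qquad d_\ell(-u)=\pm d_\ell(u).\tag{2.2}$$

Here and below, $\ell$ runs over the primitive integral forms on $\Lambda$ that are non-negative on $\mathcal C$. The symmetry holds because the longest element of the Weyl group of $\mathfrak l$ fixes $\mathfrak a^*$ and negates $\rho_{\mathfrak l}$.

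## §3. Orbits of Height Two and Three.

**I. Height Two.** Choose an $\mathfrak{sl}_2$-triple $(e,h,\bar e)$ with $e\in Y$, and grade $\mathfrak g$ by $h$. Then $\mathfrak g_2$ is a simple Jordan algebra with unit $e$, and $J=\mathfrak p_2$ is the fixed algebra of an involution. The algebra $J$ is simple or, in some Hermitian cases, a sum of two simple algebras.

Choose a Jordan frame $e=e_1+\dots+e_r$ of $J$, with commuting triples $(e_i,h_i,\bar e_i)$. Number it consecutively within each simple summand. The weights $\psi_i$ of the $e_i$ are orthogonal and have equal length. We normalize $(\psi_i,\psi_i)=2$, write $t=\sum t_i\psi_i$, and choose $B$ compatible with the lexicographic order.

The non-zero weights on $\mathfrak g$ of the span of the $h_i$ are among $\pm\psi_i$, $\pm\psi_i/2$ and $(\pm\psi_i\pm\psi_j)/2$. We have $\mathfrak p_{\psi_i}=\mathbb Ce_i$. Put

$$a_{ij}=\dim\mathfrak k_{(\psi_i-\psi_j)/2},\qquad b_{ij}=\dim\mathfrak k_{(\psi_i+\psi_j)/2},\qquad m=\dim\mathfrak k_{\psi_i/2}+\dim\mathfrak k_{\psi_i}.$$

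The $a_{ij}$ are the Peirce multiplicities of $J$. From $\dim Y=\frac12\dim\mathfrak g_1+\dim\mathfrak g_2$ we find that the orbit of $e-e_i$ has codimension $m+1$ in $\overline Y$. So $m\ge1$ by (1.1).

The weight spaces for $\pm\psi_i$ and $\pm\psi_i/2$ generate a simple subalgebra $\mathfrak g^{(i)}$ defined over $\mathbb R$. The element $e_i$ is a highest weight vector in $\mathfrak p\cap\mathfrak g^{(i)}$.

Let $\mathfrak u=\mathfrak k_1+\mathfrak k_2$. The orbit $\Omega=K_0\bar e$ of the centralizer $K_0$ of $h$ is open in $\mathfrak p_{-2}$, and $\exp\mathfrak u\times\Omega$ embeds as an open subset of $Y$. Hence $Y$ is spherical and $\Lambda=\sum\mathbb Z\psi_i$. With $y_0=\bar e$, the $f_\lambda$ are the Laurent monomials in the principal minors of the summands of $J$. These minors lie in $S(J)$. Since $m\geq 1$, dominance shows that their weights generate $\Lambda^+$. The walls of $\mathcal C$ are therefore among the hyperplanes $t_i=t_{i+1}$ and $t_i=0$.

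**II. Height Three in Classical Algebras.** The only such orbits have Jordan type $[3,2^{2k},1^l]$ in $\mathfrak{so}(E)$. We use a shared orbit in the sense of [B-K].

**Lemma 3.1.** *There are a symmetric pair with $\tilde{\mathfrak g}=\mathfrak{so}(E\oplus\mathbb Cv_0)$ and an orbit $\tilde Y\subset\tilde{\mathfrak p}$ of height two, satisfying (1.1), with the following property. A $K$-stable open set $Y_1\subset\tilde Y$, whose complement has codimension at least two, covers $Y$ with degree one or two. In degree two, the deck transformation is the reflection $\iota$ in $v_0$.*

**Proof.** For $e\in Y$ write $e^2=(w,\cdot)w$. Then $w$ lies in one summand of the decomposition $E=E_+\oplus E_-$ defining $\theta$. Adjoin the unit vector $v_0$ to the other summand. Then $\tilde e=e+w\wedge v_0$ lies in $\tilde{\mathfrak p}$ and has type $[2^{2k+2},1^l]$. Its orbit $\tilde Y$ has the same dimension as $Y$, so $Y_1=K\tilde e$ is open in $\tilde Y$.

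If $y+w'\wedge v_0$ has square zero, then $y^2=(w',\cdot)w'$. So the projection from the closure of $\tilde Y$ onto $\overline Y$ is finite, and $y$ determines $w'$ up to sign. By dimension, the preimage of $Y$ is $Y_1$. Now apply (1.1). ∎

**III. Height Three in Exceptional Algebras.** The orbit of height three in $G_2$ violates (1.1). The remaining orbits fall into two groups ([C-M]).

- The orbits $4A_1$ in $E_7$ and $E_8$. Here $\mathfrak g_{\mathbb R}$ is split, and we put $\mathfrak g'=\mathfrak g$.
- The orbits $A_1+\tilde A_1$ in $F_4$, $3A_1$ in $E_6$ and $E_8$, and $(3A_1)'$ in $E_7$. Here $\mathfrak g_{\mathbb R}$ is split or quaternionic. It is graded by the root system $F_4$, and the long root spaces generate $\mathfrak g'_{\mathbb R}=\mathfrak{so}(4,4)$.

In the second group, the $2$-eigenspace of a real triple is a Jordan algebra of Hermitian $3\times3$ matrices. Diagonalizing in it shows that $O_{\mathbb R}$ meets $\mathfrak g'_{\mathbb R}$.

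We may take $\mathfrak g'$ to be $\theta$-stable. Then $O'=O\cap\mathfrak g'$ is the model orbit of $\mathfrak g'$, and $Y$ contains a $K'$-orbit $Y'\subset O'$.

Let $\mathfrak a$ be a Cartan subalgebra of $\mathfrak k'$, and hence of $\mathfrak g'$. We call the roots of $\mathfrak g'$ *long* and give them square length $2$. The other non-zero $\mathfrak a$-weights $\eta$ of $\mathfrak g$ are *short*, and we put $m_\eta=\dim\mathfrak k_\eta$. The value $m_\eta=1$ occurs only for $F_{4(4)}$ and $E_{6(6)}$. In those cases $\mathfrak a$ is a Cartan subalgebra of $\mathfrak k$, which has type $C_3+A_1$ or $C_4$.

We quote two known descriptions.

(A) The highest weights of $R(\overline O)$ are the dominant elements of the root lattice of $\mathfrak g'$. The degree is odd on each simple root of $\mathfrak g'$ ([P, Table 2], [B-G-M, §7]).

(B) The $K'$-orbits in $O'\cap\mathfrak p'$ are conjugate under automorphisms of $(\mathfrak g',\theta)$. The weight cone of each is a Weyl chamber of $\mathfrak g'$, and its spherical roots are the sums of two adjacent simple roots. See [B-C-G] for $D_4$, [B-G] for $E_7$, and [B-G-M, §8] for $E_8$.

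**Proposition 3.2.** *There are a chamber $C'$ of $\mathfrak g'$ whose simple roots $\alpha_i$ are all noncompact, and a chamber $C\subset C'$ for the long and short roots together, such that the following hold for $B$ compatible with $C$.*

*(i) $Y$ is spherical, $\Lambda$ is the root lattice of $\mathfrak g'$, and $\Lambda\cap C\subset\Lambda^+$. The cone $\mathcal C$ is the $K$-dominant part of $C'$.*

*(ii) Adjacent simple roots have degrees $1$ and $-1$. If $\beta$ and $\gamma$ run over the noncompact and the compact positive long roots respectively, then*

$$\sum_\beta(\beta,t)-\sum_\gamma(\gamma,t)=2\deg t.\tag{3.1}$$

*(iii) The noncompact long roots have degree $\pm1$, and $W_Y$ is transitive on those of each degree. If $m_\eta=1$ and $\deg\eta=0$, then $s_\eta\in W_Y$.*

**Proof.** (i) Start with any chambers $C\subset C'$ of the stated kind. The chamber $C$ defines a $\theta$-stable parabolic subgroup with unipotent radical $U_C$. By (A) and the local structure theorem, its eigenfunctions $F_\lambda$ make the open Borel orbit $O^o\subset O$ a principal $U_C$-bundle over a torus.

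Some point of $O^o$ is fixed by the common kernel of the characters $\lambda$ in the Levi factor. Such a point lies in the sum of $\mathfrak g'$ and the center of the Levi subalgebra. Being nilpotent, it lies in $O'$. So each $F_\lambda$ is non-zero on $O'$.

The involution $-\theta$ multiplies $F_\lambda$ by a sign, which we compute on $O'$. Each simple root occurring in $\lambda$ contributes one sign from $\theta$ and, by (A), one from $-1$. So $-\theta$ fixes every $F_\lambda$.

Since $U_C$ is unipotent, the fixed points of $-\theta$ in each fiber form a single orbit of $U_C^\theta$. Therefore $O^o\cap\mathfrak p$ is a $B$-orbit. It is open in a $K$-orbit, whose weight lattice is the root lattice of $\mathfrak g'$.

The same construction in $\mathfrak g'$ depends only on $C'$, and gives a subset of $O^o\cap\mathfrak p$. By (B) we can choose $C'$ so that this subset is open in $Y'$. Then the $K$-orbit is $Y$, for every $C\subset C'$. So $\Lambda\cap C\subset\Lambda^+$, and $\mathcal C$ contains the $K$-dominant part of $C'$. Restricting functions to $Y'$ gives $\mathcal C\subset C'$.

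(ii) By (B), sums of adjacent simple roots have degree $0$. The highest root has degree $1$. So the degrees alternate, with $-1$ at the branch node.

The simple roots of $\mathfrak k'$ are the sums of adjacent pairs, together with the sum of the branch node and its three neighbors. On these, the left side of (3.1), which is $(2\rho_{\mathfrak g'}-4\rho_{\mathfrak k'},t)$, takes the values $0$ and $4$ respectively. So does the right side.

(iii) The long roots of degree zero form a system of type $3A_1$, $A_6$ or $D_7$, with Weyl group $W_{Y'}$. The noncompact roots of positive degree have degree one and form a minuscule orbit of size $8$, $35$ or $64$.

The orbit $Y'$ is a component of the fixed locus in $Y$ of the finite kernel of $\Lambda$ in $\exp\mathfrak a$. So $T^*Y'$ embeds in $T^*Y$, and it contains the covectors $d\log f_\lambda$ at its generic base points. By §2(d), $W_{Y'}\subset W_Y$.

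Up to $W_{Y'}$, a short root of degree zero is $\eta=(\alpha_i-\alpha_j)/2$, where $i$ and $j$ are outer nodes of $D_4$. If $m_\eta=1$, then $s_\eta$ lifts to $K$ and preserves $C'$. The lift preserves $Y'$ and permutes the lines $\mathbb Cf_\lambda|_{Y'}$ according to $s_\eta$. So §2(d) gives $s_\eta\in W_Y$. ∎

By (i), the walls of $\mathcal C$ correspond to simple roots $\alpha_i$, among which both degrees occur, and to short roots of degree zero.

## §4. Quantization of $O_{\mathbb R}$.

Let $\mathcal A$ be the canonical quantization of $R(O)$, and let $I(O)$ be the kernel of $U(\mathfrak g)\to\mathcal A$. We call a quantization of $\mathbf L$ *unipotent* if $I(O)$ annihilates it. We need three results.

1. The ideal $I(O)$ is maximal ([L-M-M], [M-M]).
2. The sheaf $\mathbf L$ deforms to a $K\times\mathbb C^*$-equivariant module $\mathbf L_\hbar$ over the microlocalization of $\mathcal A$ to $O$, on which the two actions of $\mathfrak k$ agree. This deformation is flat, complete and unique up to isomorphism ([Le-Y], [Lo-Y, Theorem 4.3.7]). No claim is made here about its global sections.
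3. An irreducible $(\mathfrak g,K)$-module annihilated by $I(O)$, whose associated variety $\overline Y$ satisfies (1.1), is unitary ([D-M, Theorem 1.4]).

Call a simple root $\gamma$ of $K$ *critical* if $\gamma\in\mathfrak a^*$, $\deg\gamma>0$, and $\gamma^\vee(t)\gamma\in\Lambda_{\rm ev}$ for some $t\in\mathcal P$.

**Theorem 4.1.** *Suppose $Y$ is spherical and no critical root defines a wall of $\mathcal C$. Then $\mathbf L$ has a unipotent quantization.*

**Proof.** Take the $\mathbb C^*$-finite sections of $\mathbf L_\hbar$ over the affine set $Y^o$, and set $\hbar=1$. The result is a complete filtered $\mathcal A$-module $M^o$ with $\operatorname{gr}M^o=\Gamma(Y^o,\mathbf L)$.

By §2(a), this graded module has no higher $U_P$-cohomology. Its $U_P$-invariants are spanned by the $s_t$, which have distinct weights. So each $s_t$ lifts uniquely to a $P$-eigenvector $\tilde s_t$, and every $\mathfrak b$-eigenvector in $M^o$ is a multiple of some $\tilde s_t$.

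By uniqueness of $\mathbf L_\hbar$, the involution $\theta$ lifts to $M^o$. The lift commutes with $\mathfrak k$. Since $\theta=-1$ on $Y$, its eigenvalues on $\tilde s_t$ and $\tilde s_{t+\lambda}$ differ by the factor $(-1)^{\deg\lambda}$.

Let $t\in\mathcal P$, let $\gamma$ be a simple root, and put $k=\gamma^\vee(t-\rho_P)+1$. The vector $w_\gamma=e_{-\gamma}^k\tilde s_t$ is a $\mathfrak b$-eigenvector. It has lower degree than $\tilde s_t$, because $e_{-\gamma}^ks_t=0$. So if $w_\gamma\ne0$, then $\gamma$ is critical and $w_\gamma$ is a multiple of $\tilde s_{t'}$, where $t'=t-k\gamma=s_\gamma t$.

Suppose this happens. Each wall of $\mathcal C$ is defined by a color $D$, moved by some simple root $\gamma'$. The root $\gamma'$ is not critical. Otherwise $D$ would have type $b$, and $\gamma'$ would define that wall.

So $e_{-\gamma'}$ acts nilpotently on $\tilde s_t$, hence on $w_\gamma$, hence on $s_{t'}$. This vector field is generically transverse to $D$, so $s_{t'}$ has no pole along $D$. Thus $v_D(t')>0$ for every wall, and $t'\in\mathcal C$. This contradicts $\gamma^\vee(t')<0$.

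All the $w_\gamma$ therefore vanish, and $U(\mathfrak k)\tilde s_t\simeq V_t$. Conversely, if $\tilde s_t$ is $\mathfrak k$-finite, then $s_t$ has no poles and $t\in\mathcal P$. It follows that

$$M=\bigoplus_{t\in\mathcal P}U(\mathfrak k)\tilde s_t$$

is $\mathfrak g$-stable, with $\operatorname{gr}M=H$.

Since $I(O)$ is maximal, every composition factor of $M$ has Gelfand–Kirillov dimension $\dim Y$. As $H$ has rank one, $M$ is irreducible. Hence it is unitary.

Identify $M$ with $H$ by taking symbols on each $K$-type. Then $v\in\mathfrak p$ acts by $f_v$ plus terms of odd negative degree. Distinct $K$-types are orthogonal, so skew-adjointness leaves only degree $-1$ among these terms. Rescaling the graded pieces by powers of $i$ gives (1.2). ∎

**Theorem 4.2.** *Suppose $O$ has height at most three. Then every half-form bundle on $Y$ has a quantization, and so gives an irreducible unitary representation, with one case left out. In that case $\mathfrak g_{\mathbb R}=\mathfrak{sl}(2r+1,\mathbb R)$, the orbit has type $[2^r,1]$, and $\mathbf L$ is the bundle with $t_r\in\mathbb Z$. This bundle has no unipotent quantization.*

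**Proof.** In height two, a critical root defining a wall must be $\psi_i$ or $\psi_i/2$. It is then a dominant simple root of $\mathfrak k\cap\mathfrak g^{(i)}$. So it is orthogonal to the other simple roots of that algebra, and $m=1$.

The Peirce space $\mathfrak g_{\psi_i}$ is a simple Jordan algebra, so it cannot have dimension two. Hence the root is $\psi_i/2$, and $\mathfrak g^{(i)}_{\mathbb R}=\mathfrak{sl}(3,\mathbb R)$. In the list of orbits of height two ([P, Table 1]), this occurs only for $[2^r,1]$ in $\mathfrak{sl}(2r+1,\mathbb R)$. There $\gamma=\psi_r/2$ and $\gamma^\vee(t)\gamma=2t_r\psi_r$, so $\gamma$ is critical exactly when $t_r\in\mathbb Z$.

Theorem 4.1 applies to all other cases of height two. By Proposition 3.2, it also applies to all the exceptional orbits of height three.

In the classical case of height three, pull $\mathbf L$ back to $Y_1$ and extend it to a half-form bundle on $\tilde Y$, using Lemma 3.1. Quantize the resulting space $\tilde H$. Then $H$ is $\tilde H$ or $\tilde H^\iota$. In the second case, the uniqueness in Theorem 4.3 below shows that $\iota$ preserves the inner product. In either case, restricting to $\mathfrak g$ and to $H$ quantizes $\mathbf L$.

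The last assertion is proved at the end of §6. ∎

The inner product is determined by the numbers $N(t)=\|s_t\|^2$. In the formulas below, a quotient of Gamma functions with multiplicity zero is read as $1$.

**Theorem 4.3.** *Suppose $O$ has height two. A unipotent quantization is unique up to a positive constant, and is given by*

$$N(t)=\prod_{i=1}^r\frac{\prod_{k=1}^3\Gamma(t_i+1-q_k)}{\Gamma(t_i+1)}\ \prod_{i<j}\frac{\Gamma(t_i-t_j+1-\frac{a_{ij}}2)}{\Gamma(t_i-t_j+1)}\,\frac{\Gamma(t_i+t_j+1-\frac{b_{ij}}2)}{\Gamma(t_i+t_j+1)}.\tag{4.1}$$

*Here $(q_1,q_2,q_3)$ is the entry for $\mathfrak g^{(i)}_{\mathbb R}$ in Table 4.4.*

**Table 4.4.**

| $\mathfrak g^{(i)}_{\mathbb R}$ | $q_1,q_2,q_3$ | $\mathfrak g^{(i)}_{\mathbb R}$ | $q_1,q_2,q_3$ |
|---|---|---|---|
| $\mathfrak{sl}(n,\mathbb R)$ | $\frac n4,\frac{n-2}4,\frac12$ | $F_{4(-20)}$ | $4,2,0$ |
| $\mathfrak{su}(p,q)$ | $\frac p2,\frac q2,0$ | $E_{6(6)}$ | $\frac52,2,\frac32$ |
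| $\mathfrak{su}^*(2n)$ | $n-\frac12,n-\frac32,\frac12$ | $E_{6(2)}$ | $3,2,1$ |
| $\mathfrak{so}(p,q)$, $p,q\ge2$ | $\frac{p-2}2,\frac{q-2}2,1$ | $E_{6(-14)}$ | $4,2,0$ |
| $\mathfrak{so}(n,1)$ | $\frac{n-2}2,\frac12,\frac12$ | $E_{6(-26)}$ | $\frac{11}2,\frac52,\frac12$ |
| $\mathfrak{so}^*(2n)$ | $\frac n2,\frac{n-2}2,0$ | $E_{7(7)}$ | $4,3,2$ |
| $\mathfrak{sp}(2n,\mathbb R)$ | $\frac{n+2}4,\frac n4,0$ | $E_{7(-5)}$ | $5,3,1$ |
| $\mathfrak{sp}(p,q)$, $p+q\ge3$ | $p,q,0$ | $E_{7(-25)}$ | $6,3,0$ |
| $G_{2(2)}$ | $1,\frac23,\frac13$ | $E_{8(8)}$ | $7,5,3$ |
| $F_{4(4)}$ | $2,\frac32,1$ | $E_{8(-24)}$ | $9,5,1$ |

For the classical orbits of height three, the inner product is the restriction of (4.1) from $\tilde H$. The remaining orbits have a formula of their own.

**Theorem 4.5.** *Let $O$ be one of the six orbits of §3.III. For any quantization, after a suitable choice of $y_0$ and up to a positive constant,*

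$$N(t)=\frac{\prod_\beta\Gamma((\beta,t)+\frac12)}{\prod_\gamma\Gamma((\gamma,t)+1)}\ \prod_\eta\frac{\Gamma((\eta,t)+1-\frac{m_\eta}2)}{\Gamma((\eta,t)+1)}.\tag{4.2}$$

*Here $\beta$, $\gamma$ and $\eta$ run over the positive noncompact long, compact long, and short roots respectively.*

Moving $y_0$ multiplies $N$ by a positive character of $\Lambda$. Formula (7.2), which involves no base point, removes this freedom.

## §5. Transition Coefficients and Gamma Functions.

In this section $Y$ is any spherical orbit, and we fix a quantization. Let $\lambda_\pi$ be its infinitesimal character, and let $(v_a)$ be an orthonormal basis of $\mathfrak p$. The Casimir operator of $\mathfrak g$ gives, for $s\in V_t$,

$$\sum_a\|\pi(v_a)s\|^2=(|t|^2+c_0)\|s\|^2,\qquad c_0=|\rho_{\mathfrak g}|^2-|\lambda_\pi|^2-|\rho_P|^2.\tag{5.1}$$

In particular, an element of $U_n(\mathfrak g)$ has norm $O(|t|^n)$ on $V_t$.

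**Lemma 5.1.** *Each $z\in U(\mathfrak g)^K$ acts on $H$ by a differential operator, and on $V_t$ by a polynomial $\phi_z(t)$.*

**Proof.** Let $z\in U_n(\mathfrak g)^K$. It is scalar on each $V_t$, so it has degree zero. Up to a power of $i$, the commutator $\operatorname{ad}f_{v_0}\cdots\operatorname{ad}f_{v_n}\,\pi(z)$ is the component of degree $n+1$ of $\pi(\operatorname{ad}v_0\cdots\operatorname{ad}v_n\,z)$. This component vanishes, since $U_n(\mathfrak g)$ raises degrees by at most $n$.

So $\pi(z)$ is a differential operator of order at most $n$. Taking commutators with the $f_\lambda$, $\lambda\in\Lambda^+$, shows that all differences of $\phi_z$ of order $n+1$ vanish. ∎

Let $\mathcal Z$ be the algebra of the $\phi_z$. Let $W$ be the group of orthogonal transformations of $\mathfrak a^*$ that fix $\mathcal Z$ pointwise. By §2(d), $W\supset W_Y$.

Let $V\subset S^n(\mathfrak p)$ be a $K$-submodule, placed in $U(\mathfrak g)$ by symmetrization, with orthonormal basis $(z_a)$. Define the *transition coefficients* $c_\nu=c_\nu^V$ by

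$$\sum_a\|\operatorname{pr}_{t+\nu}\pi(z_a)s\|^2=c_\nu(t)\|s\|^2\qquad(s\in V_t).$$

Here $\nu$ runs over the weights of $V$ in $\Lambda$ with $\deg\nu\equiv n\pmod 2$, since no other transition occurs. We have $c_\nu(t)=0$ if $t+\nu\notin\mathcal P$. Computing a trace in two ways gives

$$d(t)\,c^V_\nu(t)=d(t+\nu)\,c^{\overline V}_{-\nu}(t+\nu).\tag{5.2}$$

Call a line in $\mathfrak a^*$ *resonant* if it lies in the span of those roots of $\mathfrak k$ that project into it. We use the same word for the corresponding linear forms.

**Lemma 5.2.** *(i) Off the hyperplanes $|t+\nu|=|t+\nu'|$ with $\nu'\ne\nu$, the function $c_\nu$ agrees on $\mathcal P$ with a rational function, again denoted $c_\nu$. Its poles are simple and lie on these hyperplanes.*

*(ii) If one of these hyperplanes is a pole, then $\phi(t+\nu)=\phi(t+\nu')$ on it for all $\phi\in\mathcal Z$, and the line $\mathbb R(\nu-\nu')$ is resonant.*

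*(iii) For $w\in W$ we have $c_{w\nu}(wt)=c_\nu(t)$.*

**Proof.** For $z\in U(\mathfrak g)^K$, the invariant element $\sum z_a^*zz_a$ acts on $V_t$ by $\sum_\nu c_\nu(t)\phi_z(t+\nu)$. So this sum lies in $\mathcal Z$. Apply this to the powers of $z$ and use Lagrange interpolation. We find that

$$c_\nu(t)\prod_{\nu'\ne\nu}\bigl(\phi(t+\nu)-\phi(t+\nu')\bigr)\tag{5.3}$$

is a polynomial for every $\phi\in\mathcal Z$. The choice $\phi=|t|^2$ proves (i), since different $\nu'$ give different hyperplanes.

Suppose some $\phi$ separates $t+\nu$ from $t+\nu'$ at a generic point of their hyperplane. A generic combination of $\phi$ and $|t|^2$ in (5.3) then shows that there is no pole. This proves the first part of (ii).

Now apply that part to the center of $U(\mathfrak k)$. Some element of the Weyl group of $K$ takes $t+\nu+\rho_{\mathfrak l}$ to $t+\nu'+\rho_{\mathfrak l}$ along the whole hyperplane. It fixes $\mathfrak a^*\cap(\nu-\nu')^\perp$, so it is a product of reflections in roots orthogonal to that space. Hence $\nu-\nu'$ lies in the span of those roots.

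Finally, the sums $\sum_\nu c_\nu(t)|t+\nu|^{2j}$ are $W$-invariant. By the Vandermonde determinant they determine the family $(c_\nu)$. This gives (iii). ∎

For a rational function $g$, write $[g]_k(u)=g(u)g(u+1)\cdots g(u+k-1)$. Write $(u)_k$ for the Pochhammer symbol.

**Theorem 5.3.** *There are a positive character $\chi$ of $\Lambda$ and monic rational functions $g_\ell$, almost all equal to $1$, such that*

$$\frac{N(t+\lambda)}{N(t)}=\chi(\lambda)\prod_\ell[g_\ell]_{\ell(\lambda)}(\ell(t))\qquad(t\in\mathcal P,\ \lambda\in\Lambda^+).\tag{5.4}$$

*In this sense, $N$ is a character times a product of factors $\Gamma(\ell(t)+c)^{\pm1}$.*

*Put $n_\ell=\deg g_\ell$ and $g^+_\ell(u)=g_\ell(u)\,d_\ell(u+1)/d_\ell(u)$. Then $\sum n_\ell\,\ell\le2\deg$ on $\mathcal C$, and the following hold for $k\in\ell(\Lambda^+)$.*

*(i) If $\ell$ is not resonant, then $[g_\ell]_k$ and $[g^+_\ell]_k$ are polynomials.*

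*(ii) If $\ell=\alpha^\vee$ with $\alpha$ primitive in $\Lambda_{\rm ev}$, then $(u+1)_k[g_\ell]_k$ and $(u)_k[g^+_\ell]_k$ are polynomials.*

*(iii) In (ii), suppose that for infinitely many $k$, either $[g_\ell]_k$ has a pole at $-k$ or $[g_\ell^+]_k$ has a pole at $0$. Then $s_\alpha\in W$.*

**Proof.** Let $n=\deg\lambda$. Choose an irreducible $V\subset S^n(\mathfrak p)$ whose highest weight vector $z_\lambda$ restricts to $f_\lambda$. Since $H$ is multiplicity free, $\pi(z_\lambda)s_t=i^ns_{t+\lambda}$. So the ratio $R_\lambda(t)=N(t+\lambda)/N(t)$ satisfies

$$R_\lambda(t)=\|z_\lambda\|^2c^{\overline V}_{-\lambda}(t+\lambda)=\|z_\lambda\|^2\frac{d(t)}{d(t+\lambda)}\,c_\lambda^V(t).\tag{5.5}$$

For $t\in\mathcal P$ we have $|t+\lambda|>|t+\nu|$ for every other weight $\nu$ of $V$ in $\Lambda$. So $R_\lambda$ is given by a rational function on all of $\mathcal P$. By (5.1) its degree is at most $2n$.

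The identities $R_{\lambda+\lambda'}(t)=R_\lambda(t+\lambda')R_{\lambda'}(t)$ extend $R$ to a cocycle of $\Lambda$. By the Ore–Sato theorem ([S-S-M, Appendix], [A-P]), such a cocycle is a product of the form (5.4) times $r(t+\lambda)/r(t)$. Here the product runs over all primitive forms up to sign, and $r$ is a rational function with no factor of the form $\ell+c$.

By Lemma 5.2(i), the quotient $r(t+\lambda)/r(t)$ has no poles for $\lambda\in\Lambda^+$. It has degree zero, so it equals $1$. Lemma 5.2(ii) gives (i).

A form taking both signs on $\mathcal C$ is not resonant. For such a form, both $[g_\ell]_k$ and its inverse are polynomials for a suitable $k>0$, so $g_\ell=1$. This proves (5.4). The degree bound for $R_\lambda$ gives the inequality.

In (ii), a pole of $c_\lambda^V$ in the direction $\ell$ comes from a weight $\lambda-j\alpha$. Since $|\lambda-j\alpha|\le|\lambda|$, we have $1\le j\le k$. The pole lies at $\ell(t+\lambda)=j$. Likewise the poles of $c_{-\lambda}^{\overline V}(t+\lambda)$ lie at $\ell(t)=-j$. This proves (ii).

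In (iii), Lemma 5.2(ii) shows that $\phi-\phi\circ s_\alpha$ vanishes on infinitely many parallel hyperplanes, for each $\phi\in\mathcal Z$. ∎

**Lemma 5.4.** *Let $\ell$ be as in Theorem 5.3(ii), suppose $1\in\ell(\Lambda^+)$, and put $m_\ell=\deg d_\ell$. Then $g^+_\ell=A^+(u)/u$ and $g_\ell=A^-(u)/(u+1)$, where $A^\pm$ are monic polynomials of degree $n_\ell+1$ satisfying*

$$A^+(u)A^+(-u-1)=A^-(u)A^-(-u-1).\tag{5.6}$$

*If $m_\ell=1$, then $A^+=A^-$. If $m_\ell\ne1$, then $n_\ell\ge0$, and $n_\ell=0$ forces $A^+=u+m_\ell/2$ and $A^-=u+1-m_\ell/2$.*

**Proof.** Theorem 5.3(ii) with $k=1$ gives the polynomials, and

$$\frac{A^+(u)}{A^-(u)}=\frac{u\,d_\ell(u+1)}{(u+1)\,d_\ell(u)}=1+\frac{m_\ell-1}u+\cdots.\tag{5.7}$$

The symmetry in (2.2) gives (5.6). It also gives $d_\ell=u$ when $m_\ell=1$. If $m_\ell\ne1$, the quotient (5.7) is not constant, so $n_\ell\ge0$. If moreover $A^\pm=u+q^\pm$, then $q^+-q^-=m_\ell-1\ne0$, and (5.6) gives $q^++q^-=1$. ∎

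## §6. The Inner Product in Height Two.

We prove Theorem 4.3 in four steps.

**Step 1. Leading terms.** Choose $\tau$ in the interior of $\mathcal C$ so that it separates the weights listed in §3.I. Choose $t^{(n)}\in\mathcal P$ with $t^{(n)}/n\to\tau$, and let $s$ be a unit highest weight vector in $V_{t^{(n)}}$.

By (5.1), the numbers

$$(in)^{-k}\langle\pi(x_1)\cdots\pi(x_k)s,s\rangle\qquad(x_j\in\mathfrak g_{\mathbb R})$$

converge along a subsequence. The limits are symmetric in the $x_j$ and grow at most exponentially in $k$. They define a positive functional on $S(\mathfrak g)$. So they are the moments of a compactly supported probability measure on $\mathfrak g_{\mathbb R}^*$.

Let $\xi$ lie in its support. Since $\pi$ has an infinitesimal character, $\xi$ is nilpotent. Root vectors of $\mathfrak k$ applied to $s$ have norm $O(\sqrt n)$, so $\xi|_{\mathfrak k}=\tau/i$.

Now let $v\in\mathfrak p$ have $T$-weight $\beta$, and let $\mu$ be the weight of $s$. Let $\Omega_{\mathfrak k}$ be the Casimir operator, with eigenvalue $\Omega_{\mathfrak k}(\mu)$ on highest weight $\mu$. Then

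$$\bigl(\Omega_{\mathfrak k}-\Omega_{\mathfrak k}(\mu+\beta)\bigr)\pi(v)s=2\sum_{\gamma>0}\pi(e_{-\gamma})\pi([e_\gamma,v])s=O(n^{3/2}).$$

The only transitions for $V=\mathfrak p$ are $\nu=\pm\psi_i$. On the corresponding $K$-types, the operator on the left is $2n(\tau,\nu-\beta)+o(n)$. So $\|\pi(v)s\|=O(\sqrt n)$ unless $v$ is a multiple of some $e_i$ or $\bar e_i$.

Thus $\xi$ lies in the sum of the $r$ commuting copies of $\mathfrak{sl}_2$. Nilpotence then gives $|\xi(e_i)|=\tau_i$.

Take $z_\lambda\in S(J)$ to be a product of principal minors. Then $z_\lambda(\xi)=\prod\xi(e_i)^{\lambda_i}$. So the leading term of $R_\lambda$ is $\prod t_i^{2\lambda_i}$. In (5.4) this means

$$\chi=1,\qquad n_{t_i}=2,\qquad n_\ell=0\ \text{ for all other }\ell.$$

Only the forms $t_i$ and $t_i\pm t_j$ can be resonant, so all other $g_\ell$ equal $1$. We also have $g_{t_i-t_j}=1$ when $e_i$ and $e_j$ lie in different summands of $J$. Lemma 5.4 applies to the remaining forms, with $\alpha=2\psi_i$ or $\alpha=\psi_i\pm\psi_j$. It attaches cubics $A_i^\pm$ to $t_i$. It also gives the factors for $t_i\pm t_j$ in (4.1), except when the multiplicity is $1$.

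**Step 2. The coefficients for $\mathfrak p$.** The bundle $\mathbf L$ is trivial on the open set $\Omega\subset\mathfrak p_{-2}$. So restriction embeds $H^{\mathfrak u}$ in $R(\Omega)$. The embedding is $S(J)$-linear, and is $K_0$-equivariant up to a character.

Let $\Sigma\subset\Omega$ be the Shilov boundary through $\bar e$. We use two classical formulas in $L^2(\Sigma)$: the norms of conical functions [F-K, Ch. XI], and the Pieri rule [Z]. Let $s$ be a unit vector of type $t$, and let $(v_a)$ be an orthonormal basis of $J$. In our coordinates the formulas read

$$\|s_t\|^2_\Sigma=\text{const}\prod_{i<j}\frac{\Gamma(t_i-t_j+1-\frac{a_{ij}}2)}{\Gamma(t_i-t_j+1)},\qquad \sum_a\|\operatorname{pr}_{t-\psi_i}(\overline{f_{v_a}}\,s)\|^2_\Sigma=\prod_{j\ne i}\frac{t_i-t_j-\frac{a_{ij}}2}{t_i-t_j}.$$

On $V_t^{\mathfrak u}$, our inner product is $G(t)=N(t)/\|s_t\|^2_\Sigma$ times that of $L^2(\Sigma)$. Comparing $h$-weights, we see that only $\mathfrak p_{-2}$ can map $V_t^{\mathfrak u}$ non-trivially to $V_{t-\psi_i}$. Hence

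$$c_{-\psi_i}(t)=\frac{G(t)}{G(t-\psi_i)}\prod_{j\ne i}\frac{t_i-t_j-a_{ij}/2}{t_i-t_j}.$$

Suppose $a_{ij}=1$ with $i<j$. Put $u=t_i-t_j$ and write $g_u=(u+q)/(u+1)$. The part of $c_{-\psi_j}$ in this direction is $(u+\frac12)^2/\bigl(u(u+q)\bigr)$. Lemma 5.2(i) allows only a simple pole at $u=0$. So $q=\frac12$, as (4.1) requires.

Let $u+q_{ij}^\pm$ be the polynomials of Lemma 5.4 for $t_i+t_j$. Using (5.2), we now have

$$\begin{aligned}c_{\psi_i}&=\frac{A_i^+(t_i)}{t_i}\prod_{j\ne i}\frac{(t_i-t_j+\frac{a_{ij}}2)(t_i+t_j+q^+_{ij})}{t_i^2-t_j^2},\\ c_{-\psi_i}&=\frac{A_i^-(t_i-1)}{t_i}\prod_{j\ne i}\frac{(t_i-t_j-\frac{a_{ij}}2)(t_i+t_j+q^-_{ij}-1)}{t_i^2-t_j^2}.\end{aligned}\tag{6.1}$$

**Step 3. The Casimir identity.** By (5.1),

$$\sum_i(c_{\psi_i}+c_{-\psi_i})=2\sum_it_i^2+c_0.\tag{6.2}$$

Let $\sigma_i$ be the coefficient of $u^2$ in $A_i^+(u)+A_i^-(u-1)$. The part of (6.2) of degree one is

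$$\sum_i\sigma_it_i+\sum_{i<j}(q_{ij}^++q_{ij}^--1)\frac{t_i^2+t_j^2}{t_i+t_j}=0.$$

So $\sigma_i=0$ and $q^+_{ij}+q^-_{ij}=1$. When $b_{ij}=1$ we have $q_{ij}^+=q_{ij}^-$, so both equal $\frac12$. This completes the second product in (4.1).

The residues at $t_i=0$ cancel in (6.2). Letting the other variables tend to infinity gives $A_i^+(0)+A_i^-(-1)=0$. Together with $\sigma_i=0$, this shows that

$$-A_i^-(-u-1)=A_i^+(u)+\delta u$$

for some constant $\delta$. Substituting in (5.6) and comparing coefficients of $u^4$ gives $\delta=0$. So if $A_i^+=\prod_k(u+q_k)$, then $A_i^-=\prod_k(u+1-q_k)$.

**Step 4. The cubic.** The polynomial $d_{t_i}$ depends only on $\mathfrak g_{\mathbb R}^{(i)}$. For each entry of Table 4.4, Weyl's dimension formula gives

$$\frac{u\,d_{t_i}(u+1)}{(u+1)\,d_{t_i}(u)}=\prod_{k=1}^3\frac{u+q_k}{u+1-q_k}.$$

By (5.7), the roots of $A_i^+$ satisfy the same identity. This determines them, unless two of the tabulated $q_k$ have sum $1$. In that event, both $A_i^+$ and the tabulated cubic have the form

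$$(u+\tfrac m2)\bigl((u+\tfrac12)^2-\varepsilon^2\bigr),$$

and it remains to find $\varepsilon^2$.

Suppose $\mathfrak g_{\mathbb R}^{(i)}$ is Hermitian. Every root of $\mathfrak k$ projecting into $\mathbb R\psi_i$ vanishes on the center of $\mathfrak k\cap\mathfrak g^{(i)}$, while $\psi_i$ does not. So $t_i$ is not resonant, and $A_i^+(0)=0$ by Theorem 5.3(i). This agrees with the table.

Otherwise $\mathfrak g_{\mathbb R}^{(i)}$ is $\mathfrak{sl}(3,\mathbb R)$, $\mathfrak{sl}(4,\mathbb R)$, $\mathfrak{so}(n,1)$, $\mathfrak{sp}(p,1)$ or $G_{2(2)}$. The orbits concerned are listed below. For each of them $J$ is simple, and the $a_{ij}$ and $b_{ij}$ have a common value $a$. By Theorem 5.3(iii), $W$ contains the permutations of the $t_i$. So the $A_i^+$ all coincide.

Evaluate (6.2) at $t_i=\frac m2+(r-i)\frac a2$. Every term vanishes except $c_{\psi_1}$, whose product telescopes. We obtain

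$$2r\bigl((t_1+\tfrac12)^2-\varepsilon^2\bigr)=|t|^2-|\rho_P|^2+|\rho_{\mathfrak g}|^2-|\lambda_\pi|^2.$$

The infinitesimal characters of the ideals $I(O)$ are known ([L-M-M], [M-M]). Inserting them gives the following values.

| $\mathfrak g_{\mathbb R}$ | $O$ | $\lambda_\pi$ | $\varepsilon^2$ |
|---|---|---|---|
| $\mathfrak{sl}(2r+m,\mathbb R)$, $m=1,2$ | $[2^r,1^m]$ | $\rho(\mathfrak{gl}_r\oplus\mathfrak{gl}_{r+m})$ | $m(2-m)/16$ |
| $\mathfrak{so}(2r+1,2r+1)$ | $[2^{2r},1^2]$ | $\rho(\mathfrak{gl}_{2r+1})$ | $0$ |
| $\mathfrak{so}(n,1)$, $\mathfrak{sp}(r,r)$, $\mathfrak{su}^*(4r)$ | even | $\rho(\mathfrak g_0)$ | $0$ |
| $\mathfrak{sp}(p,r)$, $p>r$ | $[2^{2r},1^{2p-2r}]$ | $(p,\dots,1;\,r-1,\dots,0)$ | $1/4$ |
| $G_{2(2)}$ | minimal | $\varpi_1+\frac13\varpi_2$ | $1/36$ |

These agree with Table 4.4.

Thus $N$ and the right side of (4.1) have the same ratios under $\Lambda^+$. The Gamma factors are finite on $\mathcal P$, because these ratios never vanish there. Any two points of $\mathcal P$ have a common translate under $\Lambda^+$. This proves Theorem 4.3. ∎

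**End of the proof of Theorem 4.2.** For the bundle left out, $\mathcal P$ contains points with $t_r=1$ and none with $t_r=0$. So a quantization has $c_{-\psi_r}=0$ where $t_r=1$. By (6.1) and Step 3, this forces $A_r^+(-1)=0$. But a unipotent quantization has $A_r^+=(u+\frac14)(u+\frac12)(u+\frac34)$. ∎

## §7. The Inner Product in Height Three.

To prove Theorem 4.5, we exhibit enough zeros to exhaust the degree bound of Theorem 5.3.

**Lemma 7.1.** *Let $\zeta$ be a positive root, long or short. Suppose that $w\zeta=-\alpha$ for some $w\in W$, where the root $\alpha$ defines a wall of $\mathcal C$ and $(\alpha,\cdot)=v_D$ for a color of type $a$ or $2a$. Put $\ell=(\zeta,\cdot)$. Then $(u+\frac12)_k$ divides the numerator of $[g_\ell^+]_k$ for all $k\in\ell(\Lambda^+)$.*

**Proof.** By Lemma 2.1, $(\alpha,\cdot)$ takes the values $\frac12,\frac32,\dots$ on $\mathcal P$. Each value is taken on a Zariski dense subset of the corresponding hyperplane. These hyperplanes are not among those of Lemma 5.2(i), since the parallel ones there have $(\alpha,t)\in\mathbb Z$.

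Let $\ell(\lambda)=k$ and $0\le j<k$. If $(\alpha,t)=j+\frac12$, then $t+w\lambda\notin\mathcal P$. So $c_{w\lambda}$ vanishes on this hyperplane. By Lemma 5.2(iii), $c_\lambda$ vanishes on $\ell(t)=-j-\frac12$. Now use (5.5). ∎

**Proof of Theorem 4.5.** We bound each $n_\ell$ from below.

*Noncompact long roots.* No root of $\mathfrak k$ projects to a non-zero multiple of $\beta$. So the corresponding form is not resonant, and a wall in such a direction comes from a color of type $a$. By Proposition 3.2(iii) and the remark following it, Lemma 7.1 applies to every $\beta$. Hence $n_\beta\ge1$.

*Compact long roots.* Theorem 5.3(ii) with $\alpha=\gamma$ gives $n_\gamma\ge-1$.

*Short roots with $m_\eta>0$.* Here $(\eta,\cdot)=(2\eta)^\vee$, and $2\eta$ is primitive in $\Lambda_{\rm ev}$. Every positive short root of $F_4$ has some simple root coefficient equal to $1$. So $(\eta,\cdot)$ takes the value $1$ on $\Lambda\cap C$, and Lemma 5.4 applies. For $m_\eta\ge2$ it gives $n_\eta\ge0$.

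Suppose $m_\eta=1$. We claim that

$$\deg A^+\le1\quad\Longrightarrow\quad A^+=A^-=u+\tfrac12.\tag{7.1}$$

First let $\deg\eta=0$. By Proposition 3.2(iii), $\eta$ is $W_Y$-conjugate to $-\eta'$, where the short root $\eta'$ defines a wall of $\mathcal C$. This $\eta'$ is a simple root of $K$ with $s_{\eta'}\in W_Y$. So $2\eta'$ is a spherical root, and its color has type $2a$. Lemma 7.1 gives $A^+(-\frac12)=0$.

Next let $\deg\eta\ne0$. If $A^+=1$, or if $A^+=u+q$ with $q\notin\mathbb Z_{\le0}$, then every $[g^+]_k$ has a pole at $0$. If $q\in\mathbb Z_{\le0}$, then every $[g]_k$ has a pole at $-k$. Either way, $s_\eta\in W$ by Theorem 5.3(iii).

The root system of $\mathfrak k$ contains a short root of degree zero which spans a subsystem $A_2$ with $\eta$. The two roots are therefore $W$-conjugate, and Lemma 7.1 applies again. This proves (7.1). In particular $n_\eta\ge0$.

*All other forms.* These are not resonant, so $n_\ell\ge0$.

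Now take $\lambda\in\Lambda^+$ in the interior of $\mathcal C$. By Theorem 5.3 and (3.1),

$$2\deg\lambda\ \ge\ \sum_\ell n_\ell\,\ell(\lambda)\ \ge\ \sum_\beta(\beta,\lambda)-\sum_\gamma(\gamma,\lambda)\ =\ 2\deg\lambda.$$

So every one of our lower bounds is attained. It follows that

$$g_\beta=u+\tfrac12,\qquad g_\gamma=\frac1{u+1},\qquad g_\eta=\frac{u+1-m_\eta/2}{u+1},$$

and that all other $g_\ell$ equal $1$. Moving $y_0$ by an element of $T$ removes $\chi$, which gives (4.2). ∎

The normalization can be stated without a base point.

**Proposition 7.2.** *Let $\psi$ be the highest root of $\mathfrak g'$, and take $V=\mathfrak p$. Then*

$$c_\psi(t)=\frac14\Bigl((\psi,t)+\frac12\Bigr)\Bigl((\psi,t)+\frac32\Bigr)\frac{\prod_\beta\bigl((\beta,t)+\frac12\bigr)}{\prod_\gamma(\gamma,t)}\prod_\eta\frac{(\eta,t)+m_\eta/2}{(\eta,t)},\tag{7.2}$$

*where the products run over the roots having inner product $1$ with $\psi$. Together with $c_{w\psi}(wt)=c_\psi(t)$ for $w\in W_Y$, this determines $\chi$ for any $y_0$.*

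**Proof.** Formulas (4.2) and (5.5) give (7.2) up to a constant factor $\kappa$. Let $e_\psi$ be a unit root vector. Let $R_n$ be the squared norm of $\pi(e_\psi)$ applied to a unit highest weight vector of $V_{t+n\psi}$. Then $R_n\sim\kappa n^2$.

The relation $[e_\psi,\bar e_\psi]=\psi^\vee$ gives $R_n\ge R_{n-1}+2n+O(1)$, so $\kappa\ge1$. By (5.1), $R_n+R_{n-1}\le2n^2+O(n)$, so $\kappa\le1$.

For a long root $\beta$ of degree one, $c_\beta$ is the squared norm of a fixed non-zero component of the multiplication map. So it determines $\chi(\beta)$. These roots form a single $W_Y$-orbit and generate $\Lambda$. ∎

## §8. The Reproducing Kernel of $\mathcal H$.

**Theorem 8.1.** *For the quantizations constructed in Theorem 4.2, the series*

$$\mathcal K(y,\bar y')=\sum_{t\in\mathcal P}\frac{d(t)}{N(t)}\int_{K_{\mathbb R}}(ks_t)(y)\otimes\overline{(ks_t)(y')}\,dk\tag{8.1}$$

*converges locally uniformly. The Hilbert space $\mathcal H$ consists of holomorphic sections of $\mathbf L$, and $\mathcal K$ is its reproducing kernel.*

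**Proof.** By Schur orthogonality, the term indexed by $t$ is the reproducing kernel of $V_t$. So it suffices to prove convergence. The classical case of height three follows from the case of $\tilde Y$, so we may assume that $N$ is given by (4.1) or (4.2).

The set $\mathcal P$ is a finite union of translates of the finitely generated monoid $\Lambda^+$. Hence $|s_t|\le C^{1+|t|}$ on any given compact subset of $Y$.

For both formulas we have $\sum n_\ell\,\ell=2\deg$. Stirling's formula therefore gives, uniformly on $\mathcal P$,

$$\log N(t)=2\deg t\,\log|t|+O(|t|).$$

Finally, $\deg t\ge\epsilon|t|$ on $\mathcal C$ for some $\epsilon>0$, and $d(t)$ is a polynomial. So the series converges locally uniformly. ∎

## §9. Examples of the Quantization.

**Example 9.1.** Every real minimal nilpotent orbit has height two and $r=1$. Condition (1.1) excludes only $\mathfrak{sl}(2,\mathbb R)$. If $t_0$ is the smallest element of $\mathcal P$, then

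$$\frac{\|f_e^ns_{t_0}\|^2}{\|s_{t_0}\|^2}=\frac{(t_0+1-q_1)_n(t_0+1-q_2)_n(t_0+1-q_3)_n}{(t_0+1)_n}.$$

In the cases of [B, Theorem 6.8], $t_0=r_0$ and the $q_k$ are $r_0$, $r_0+1-a$ and $r_0+1-b$. So we recover that formula. Ours also covers the Hermitian algebras and the five families with no strongly minimal orbit.

For instance, take the trivial bundle on the minimal orbit of $E_{6(-26)}$. Then $t_0=\frac{11}2$, and

$$\|f_e^n\|^2=\frac{n!\,(4)_n(6)_n}{(13/2)_n}.$$

**Example 9.2.** Let $Y$ be the model orbit of $E_{8(8)}$, which has dimension $64$. There are no short roots. The set $\mathcal P$ consists of the points $\rho_{\mathfrak g}/2+\lambda$ with $\lambda$ a dominant weight of $E_8$. Writing $\operatorname{ht}$ for the height of a positive root, (4.2) becomes

$$\frac{\|f_\lambda s_{\rho_{\mathfrak g}/2}\|^2}{\|s_{\rho_{\mathfrak g}/2}\|^2}=\prod_{\operatorname{ht}\beta\ \rm odd}\Bigl(\frac{\operatorname{ht}\beta+1}2\Bigr)_{(\beta,\lambda)}\Bigg/\prod_{\operatorname{ht}\gamma\ \rm even}\Bigl(\frac{\operatorname{ht}\gamma+2}2\Bigr)_{(\gamma,\lambda)}.$$

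As a check, (7.2) gives $c_\psi(\rho_{\mathfrak g}/2)=480$. This is the only transition out of the lowest $K$-type. The infinitesimal character is $\rho_{\mathfrak g}/2$, so (5.1) requires the value $|\rho_{\mathfrak g}|^2-|\rho_{\mathfrak k}|^2=620-140=480$.
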